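\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lemma}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{\bf Definition}
\newtheorem{exam}[thm]{\bf Example}
\newtheorem{rmk}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bS}{{\bf S}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fra}{{\mathfrak a}}
\newcommand{\frb}{{\mathfrak b}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frt}{{\mathfrak t}}
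\newcommand{\fru}{{\mathfrak u}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\ts}{\tilde{s}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cInd}{c-Ind}

\begin{document}

\title[Representations induced by simple weight modules]{On the irreducibility of locally analytic representations induced by simple weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive $p$-adic group and let $M$ be an absolutely simple weight module of its Lie algebra. We describe all closed subrepresentations of the locally analytic representations induced by $M$ in terms of the stabilizer of $M$. For $G=\GL_{n+1}$ and cuspidal $M$ we obtain a necessary and sufficient irreducibility criterion for every $n$, which settles a conjecture of Orlik. Under this criterion the Hecke algebra of the compact induction is a Laurent polynomial ring. The Hecke quotients are topologically irreducible, but they are neither admissible nor supercuspidal in the sense of Kohlhaase.
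\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bbQ_p\subset L\subset K$ be finite extensions. In \cite{O1} Orlik attaches locally $L$-analytic representations of $G=\GL_{n+1}(L)$ to cuspidal weight modules of $\frg=\Lie(G)\otimes_LK$. We recall the construction. Put $G_0=\GL_{n+1}(O_L)$, let $T_0\subset G_0$ be the diagonal subgroup and let $Z$ be the centre of $G$. Let $M$ be an absolutely simple cuspidal module and let $\chi=(\chi_0,\ldots,\chi_n):T_0\to K^\times$ be a locally analytic character whose derivative $\lambda$ is a weight of $M$. For $\nu$ in the root lattice $Q$, let $T_0$ act on $M_{\lambda+\nu}$ by $\chi\nu$. One sets
$$X(M,\chi)=D(G_0)\otimes_{D(\frg,T_0)}M,\qquad \overline{\cF}(M,\chi)=\cInd_{ZG_0}^G X(M,\chi)'.$$
Here $D(\frg,T_0)$ is the subalgebra of the distribution algebra $D(G_0)$ generated by $\frg$ and $D(T_0)$, and $Z$ acts on $X(M,\chi)'$ by a fixed extension $\eta$ of the central character. The algebraic and the smooth parameter of \cite{O1} are absorbed in $M$ and $\chi$.

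Theorem B of \cite{O1} gives the topological irreducibility of $X(M,\chi)'$ for $n=1$, provided that the parameter $\mu\in K^2$ of $M$ satisfies $\mu_0-\mu_1\notin\bbZ$, $|\mu_i|\notin|L|$, $|\mu_0|\neq|\mu_1|$ and some further inequalities. Orlik conjectures that a version of this holds for all $n$ and all simple cuspidal modules. He also hopes that Hecke operators cut admissible irreducible representations out of $\overline{\cF}(M,\chi)$, and in the appendix Bode asks whether the Hecke algebra for $\GL_2$ is a polynomial ring. We answer these three questions. The answers rest on a theorem about all simple weight modules of all reductive groups.

So let $G=\bG(L)$ for any connected reductive group $\bG$ over $L$ which splits over $K$. Let $M$ be an absolutely simple weight module of $\frg$, with finite-dimensional weight spaces, relative to any split Cartan subalgebra. Let $S\subset G$ be the stabilizer of the isomorphism class of $M$. A central extension $\tS$ of $S$ by $K^\times$ acts on $M$. For an open subgroup $H\subset G$ put $S_H=S\cap H$, and let $\Rep^\infty(\tS_H)$ be the category of smooth representations of countable dimension of its preimage $\tS_H$ on which $K^\times$ acts by scalar multiplication. For $V$ in this category we define in section 4 a locally analytic $H$-representation $\cF^H(M,V)$. It consists of the $(\frg,\tS_H)$-equivariant maps $M\to C^{an}(H,V)$ whose support is compact modulo $S_H$.

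\vskip8pt
\noindent{\bf Theorem A.} {\it (i) $\cF^H(M,-)$ is an exact functor from $\Rep^\infty(\tS_H)$ to the category of ind-admissible $H$-representations.

\noindent(ii) The map $V_1\mapsto\cF^H(M,V_1)$ is a bijection from the subrepresentations of $V$ onto the closed subrepresentations of $\cF^H(M,V)$. In particular, $\cF^H(M,V)$ is topologically irreducible if and only if $V$ is irreducible.

\noindent(iii) The functor $\cF^H(M,-)$ is fully faithful.}
\vskip8pt

We return to $\GL_{n+1}$ and a pair $(M,\chi)$ as above. Let $W_\chi$ be the group of elements $w$ of the Weyl group with $w(\chi)\chi^{-1}\in Q$. We call $\chi$ \emph{regular} if none of the characters $\chi_i\chi_j^{-1}$, $i\neq j$, has the form $z\mapsto z^k$ with $k\in\bbZ$.

\vskip8pt
\noindent{\bf Theorem B.} {\it Let $n\geq1$ and let $M$ be any absolutely simple cuspidal module. Then $X(M,\chi)'$ is a finite direct sum of topologically irreducible $G_0$-representations, and its endomorphism algebra has dimension $|W_\chi|$. It is topologically irreducible over every finite extension of $K$ if and only if $\chi$ is regular.}
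\vskip8pt

Thus all conditions on absolute values in \cite[Theorem B]{O1} can be dropped. The condition $\lambda_i-\lambda_j\notin\bbZ$ for $i\neq j$, which is considered in \cite[Remark 5.2]{O1}, is sufficient for every $n$. It is not necessary, since regularity also depends on the smooth part of $\chi$.

\vskip8pt
\noindent{\bf Theorem C.} {\it Suppose that $\chi$ is regular. Then
$$\cH:=\End_G(\overline{\cF}(M,\chi))\cong K[Y_1^{\pm1},\ldots,Y_n^{\pm1}],$$
and $\fra\mapsto\fra\overline{\cF}(M,\chi)$ is a bijection from the ideals of $\cH$ onto the closed subrepresentations. In particular, the quotient attached to any character $\cH\to K$ is topologically irreducible.}
\vskip8pt

The last theorem applies to every non-zero closed subquotient of $\overline{\cF}(M,\chi)$ and of $\cInd_{G_0}^GX(M,\chi)'$, whether or not $\chi$ is regular.

\vskip8pt
\noindent{\bf Theorem D.} {\it In the setting of Theorem A let $M$ be cuspidal, let $V\neq0$ and put $\Pi=\cF^G(M,V)$. Suppose that $G$ has a proper parabolic subgroup. Let $N$ be the unipotent radical of any such subgroup, $\frn=\Lie(N)$ and $d=\dim N$.

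\noindent(i) $\Pi$ is not admissible.

\noindent(ii) $\frn\Pi$ is dense in $\Pi$. Hence the Hausdorff Jacquet module of $\Pi$ vanishes.

\noindent(iii) $H_d(\frn,\Pi)_N\neq0$.}
\vskip8pt

The space in (iii) is the homology group $H_d(N,\Pi)$ of Kohlhaase, cf.\ \cite[Theorem 7.1]{K}. So $\Pi$ is not supercuspidal in his sense, and the vanishing asserted in \cite[Theorem A(iv)]{O1} fails in the top degree. Example \ref{counter} locates the discrepancy. We do not determine the homology in intermediate degrees.

For highest weight modules of split groups, Theorem A contains the irreducibility theorem of Orlik and Strauch \cite{OS}, without their assumption that $p>2$ in types $B,C,F_4$ and $p>3$ in type $G_2$. Ardakov and Schmidt \cite{AS} had removed this assumption for the modules attached to certain smooth Schubert varieties. Constructions related to the case of a non-split torus are due to Kisin and Strauch \cite{KS} and to Ardakov \cite{A}. For Whittaker modules, Orlik \cite{O2} proves irreducibility by means of Bode's Mackey criterion \cite{Bo}, and he finds non-zero homology in degree one for $\GL_2$. That criterion requires a trivial Hecke algebra, so it does not apply here.

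We take from \cite{OS,O1} the strategy of completing $M$ to simple Banach modules $M_m$ and comparing their twists by group elements. Those papers determine the stabilizer of each $M_m$ by estimating coefficients. Our main observation is that, by compactness, it is enough to know the elements which intertwine on \emph{all} levels $m$. Over $\overline K$ they form a monoid containing a maximal torus. This forces them to form an algebraic group, and only one root at a time has to be examined. This is done in section 3, after the preliminaries of section 2. Sections 4 and 5 prove Theorem A, section 6 proves Theorems B and C, and section 7 proves Theorem D.

\vskip8pt
{\it Notation and conventions:} We normalize $|p|=p^{-1}$. Continuous duals are written $E'$ and algebraic duals $E^*$. We exclude the trivial case that $\bG$ is a torus. We fix a split maximal torus $\bT\subset\bG_K$, which need not be defined over $L$, with Lie algebra $\frt$, roots $\Phi$, root lattice $Q$ and Weyl group $W$. Let $\cG$ be a split reductive $O_K$-model of $(\bG_K,\bT)$. Put $\frg_0=\Lie(\cG)$ and $G_0=G\cap\cG(O_K)$. We fix an $O_K$-basis $x_1,\ldots,x_q$ of $\frg_0$ consisting of root vectors $x_\alpha$ and of elements of $\frt$. Groups act on functions by left translation. The action of $u\in U(\frg)$ derived from right translation is denoted by $R_u$.

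\section{Preliminaries on locally analytic representations}

Let $C\subset G$ be a compact open subgroup. A locally analytic $C$-representation of compact type is admissible if its dual is coadmissible over the Fr\'echet--Stein algebra $D(C)=\varprojlim_rD_r(C)$. An example is $C^{an}(C,K)$. These representations form an abelian category, whose subobjects are the closed subrepresentations and whose morphisms are strict \cite[Prop.~6.4]{ST2}. A representation is \emph{ind-admissible} if its restriction to $C$ is a countable strict inductive limit of admissible ones. It is then of compact type \cite[Def.~2.2, Lemma 2.4]{O1}. A distribution can be applied to a locally analytic function with values in a Banach space, and this commutes with continuous linear maps \cite[Thm.~2.2]{ST1}. We use the Hahn--Banach and open mapping theorems \cite{S} freely.

For $m\geq0$ define a norm on $U(\frg)$ by
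$$\Big\|\sum_{a\in\bbN^q}c_ax^a\Big\|_m=\max_a|c_a|\,p^{m(a_1+\cdots+a_q)},\qquad x^a=x_1^{a_1}\cdots x_q^{a_q}.$$
Its unit ball is the $O_K$-algebra generated by $p^m\frg_0$. So it is submultiplicative and invariant under $\Ad(G_0)$. Let $U_m$ be the completion. The groups
$$\Gamma_m=\exp\big(p^{m+2}\frg_0\cap\Lie(G)\big)$$
are open and normal in $G_0$ and form a basis of neighbourhoods of $1$. By the Campbell--Hausdorff formula, the exponential series defines a locally analytic homomorphism $\Gamma_m\to U_m^\times$. Conjugation by the image of $\gamma$ is $\Ad(\gamma)$.

\begin{lemma}\label{taylor}
Let $F$ be a locally analytic function on a compact open set $\Omega\subset G$. For every large $m$ there is a constant $c$ such that
$$|(R_uF)(g)|\leq c\|u\|_m,\qquad (R_uF)(g\exp x)=\sum_{j\geq0}\frac{(R_{x^ju}F)(g)}{j!}$$
for all $u\in U(\frg)$, $g\in\Omega$ and $x\in\log\Gamma_m$.
\end{lemma}

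\begin{proof}
Choose $k$ such that $\Omega\Gamma_k=\Omega$ and $F$ is rigid analytic, in exponential coordinates, on each coset $g\Gamma_k$. Such functions satisfy Taylor's formula on these cosets. They form a Banach space on which every $R_{x_i}$ is bounded. Now take $m\geq k$ so large that all $R_{p^mx_i}$ have norm at most $1$.
\end{proof}

The next lemma is a variant of \cite[Cor.~2.3]{Bo}.

\begin{lemma}\label{nonadm}
Let $\cL\subset\frg_0\cap\Lie(G)$ be an $O_L$-Lie lattice and $C=\exp(p^2\cL)$. Let $\Pi=\bigoplus_i\Pi_i$ be a locally convex direct sum of locally analytic $C$-representations. Suppose that infinitely many $\Pi_i$ have a closed subrepresentation isomorphic to a closed subrepresentation $E_i\subset C^{an}(C,K)$ which contains a non-zero rigid analytic function on $p^2\cL$. Then $\Pi$ is not admissible.
\end{lemma}

\begin{proof}
The unit ball of the space of rigid analytic functions is bounded in $C^{an}(C,K)$. Hence there is one $r$ such that all these functions extend to continuous linear forms on $D_r(C)$. Write $E_i'=D(C)/J_i$. A non-zero rigid analytic function in $E_i$ kills $D_r(C)J_i$, so $D_r(C)\otimes_{D(C)}E_i'\neq0$. As $\Pi_i'$ surjects onto $E_i'$, we get $D_r(C)\otimes_{D(C)}\Pi_i'\neq0$ for infinitely many $i$. Every finite sum of the $\Pi_i'$ is a direct summand of $\Pi'$. So $D_r(C)\otimes_{D(C)}\Pi'$ is not noetherian, and $\Pi'$ is not coadmissible.
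\end{proof}

\section{Weight modules and their completions}

A weight module is a $\frg$-module on which $\frt$ acts diagonalizably with finite-dimensional weight spaces. From now on $M$ is an absolutely simple weight module, so that $\End_\frg(M)=K$. The vectors killed by a power of $x_\alpha$ form a submodule. Hence $x_\alpha$ acts either locally nilpotently or injectively. The module is \emph{cuspidal} if all $x_\alpha$ act injectively.

Fix a non-zero vector $v_0\in M_\lambda$. Its annihilator $J\subset U(\frg)$ is a $Q$-graded left ideal. Define seminorms on $M$ by
$$\|v\|_m=\inf\{\|u\|_m\mid uv_0=v\}.$$
They increase with $m$ and satisfy $\|uv\|_m\leq\|u\|_m\|v\|_m$. The weight spaces are mutually orthogonal because $J$ is graded. Another choice of $v_0$ gives an equivalent seminorm for each $m$.

\begin{lemma}\label{lower}
Let $\alpha\in\Phi$ and let $w\neq0$ be a weight vector. For all large $m$ the seminorm $\|\cdot\|_m$ is a norm, and $\inf_{j\geq0}\|x_\alpha^jw\|_m>0$ if $x_\alpha$ acts injectively.
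\end{lemma}

\begin{proof}
We may assume $w=v_0$. We use division by a Gr\"obner basis, for an order adapted to $\alpha$. Let $\beta_i\in\Phi\cup\{0\}$ be the weight of $x_i$, and let $i_0$ be the index with $x_{i_0}=x_\alpha$. Fix a $W$-invariant scalar product for which all roots have length at least $1$. There are real numbers $\omega_i>0$ such that
\begin{itemize}
\item[(a)] $\omega_k<\omega_i+\omega_j$ whenever $x_k$ occurs in $[x_i,x_j]$,
\item[(b)] $\omega_i>\omega_{i_0}(\beta_i,\alpha)/(\alpha,\alpha)$ for $i\neq i_0$.
\end{itemize}
Indeed, take for $\omega_i$ the length of $\beta_i$ if $\beta_i\neq0$, and $1$ otherwise. The conditions are open, so we may also assume that the $\omega_i$ are linearly independent over $\bbQ$. Then $\omega(a)=\sum_i\omega_ia_i$ well-orders the monomials $x^a$. By (a), $x^ax^b-x^{a+b}$ is an $O_K$-linear combination of monomials smaller than $x^{a+b}$. By (b), $x_\alpha^j$ is the smallest monomial of weight $j\alpha$.

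Let $E\subset\bbN^q$ be the set of exponents of the leading monomials of non-zero elements of $J$. The vectors $x^bv_0$, $b\notin E$, form a basis of $M$. By Dickson's lemma there are finitely many monic $g_l\in J$, with leading exponents $a^{(l)}$, such that $E=\bigcup_l(a^{(l)}+\bbN^q)$. For $\rho\geq1$ define norms on $U(\frg)$ and on $M$ by
$$\Big|\sum_ac_ax^a\Big|_\rho=\max_a|c_a|\rho^{\omega(a)},\qquad \Big|\sum_{b\notin E}c_bx^bv_0\Big|_\rho=\max_b|c_b|\rho^{\omega(b)}.$$
The first one is submultiplicative. Choose $\rho$ so large that $|g_l|_\rho=\rho^{\omega(a^{(l)})}$ for all $l$.

We claim that $|x^av_0|_\rho\leq\rho^{\omega(a)}$ for all $a$. This is clear for $a\notin E$. If $a=b+a^{(l)}$, then $x^av_0=(x^a-x^bg_l)v_0$. The element $x^a-x^bg_l$ involves only smaller monomials and has norm at most $\rho^{\omega(a)}$. The claim follows by induction.

Let $p^m\geq\max_i\rho^{\omega_i}$. Then $|uv_0|_\rho\leq|u|_\rho\leq\|u\|_m$ for all $u$. So $\|\cdot\|_m$ dominates the norm $|\cdot|_\rho$ on $M$. If $x_\alpha^j$ is the leading monomial of some $u\in J$, then the component of $u$ of weight $j\alpha$ is a non-zero multiple of $x_\alpha^j$, whence $x_\alpha^jv_0=0$. This cannot happen if $x_\alpha$ is injective. In that case $\|x_\alpha^jv_0\|_m\geq|x_\alpha^jv_0|_\rho\geq1$.
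\end{proof}

Fix $m_0$ such that $\|\cdot\|_{m_0}$ is a norm. For $m\geq m_0$ let $M_m$ be the completion of $M$. It is the quotient of the Banach module $U_m$ by the closure of $J$. Since the weight spaces are orthogonal and finite-dimensional, we have
\begin{equation}\label{series}
M_m=\Big\{\sum_{\nu\in Q}w_\nu\ \Big|\ w_\nu\in M_{\lambda+\nu},\ \|w_\nu\|_m\to0\Big\}.
\end{equation}
In particular $M_{m+1}\subset M_m$. The following argument goes back to F\'eaux de Lacroix \cite[1.3.12]{F}.

\begin{prop}\label{simple}
For $m\geq m_0$ the $U_m$-module $M_m$ is simple. Every $\frt$-eigenvector in $M_m$ lies in $M$, and $\Hom_\frg(M,M_m)=K$.
\end{prop}

\begin{proof}
The last two assertions follow from (\ref{series}). Identify $Q$ with $\bbZ^l$. The algebra $U(\frt)$ acts on (\ref{series}) through multiplication by all polynomials in $\nu$, and these are uniformly dense in the continuous functions on $\bbZ_p^l$. Hence a closed submodule containing $w=\sum w_\nu$ contains $\sum_{\nu\equiv\nu_0\bmod p^k}w_\nu$ for all $k$, and therefore the limit $w_{\nu_0}$. So a non-zero closed submodule meets $M$ and equals $M_m$.

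An arbitrary non-zero submodule is thus dense. It then contains $(1-u)v_0$ for some $u\in U_m$ with $\|u\|_m<1$, and hence it contains $v_0$.
\end{proof}

All of this commutes with finite extensions of $K$. When we deal with elements of $\bG(\overline K)$, we tacitly enlarge $K$ so that they become rational.

\begin{dfn}
Let $g\in\bG(\overline K)$. A \emph{$g$-intertwiner} is a linear map $\phi$ between $\frg$-modules such that $\phi(xv)=\Ad(g)(x)\phi(v)$ for all $x\in\frg$. Let $\bS\subset\bG(\overline K)$ be the group of those $g$ for which there is a non-zero $g$-intertwiner $M\to M$. Put $S=G\cap\bS$.
\end{dfn}

As $M$ is finitely generated, the existence of a non-zero $g$-intertwiner from $M$ to $M$ or to $M_m$ does not depend on the field over which $g$ is considered. The group $\bS$ contains $\bT$: let $t$ act on $M_{\lambda+\nu}$ by $\nu(t)$. It also contains the root group of $\alpha$ if $x_\alpha$ acts locally nilpotently. Let $\bS^\circ$ be the closed connected subgroup generated by $\bT$ and these root groups.

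\begin{thm}\label{stab}
An element $g\in\bG(\overline K)$ lies in $\bS$ if and only if there is a non-zero $g$-intertwiner $M\to M_m$ for every $m\geq m_0$. The group $\bS$ is closed, with identity component $\bS^\circ$. If $M$ is cuspidal, then $\bS\subset N_\bG(\bT)$.
\end{thm}

\begin{proof}
Let $\Sigma\supset\bS$ be the set of all $g$ satisfying the condition.

{\it Step 1: $\Sigma$ is a monoid.} Let $g,h\in\Sigma$ and let $\phi:M\to M_m$ be a non-zero $g$-intertwiner. Choose $c\geq0$ with $\Ad(g)(p^c\frg_0)\subset\frg_0$. Then $\|\phi(uv_0)\|_m\leq\|u\|_{m+c}\|\phi(v_0)\|_m$, so $\phi$ extends continuously to $M_{m+c}$. The extension is injective by Proposition \ref{simple}. Composing it with a non-zero $h$-intertwiner $M\to M_{m+c}$ shows that $gh\in\Sigma$.

{\it Step 2: if $\exp(x_\alpha)\in\Sigma$, then $x_\alpha$ acts locally nilpotently.} Suppose that $x_\alpha$ is injective. Let $\phi:M\to M_m$ be a non-zero $\exp(x_\alpha)$-intertwiner and write $w=\phi(v_0)=\sum_\nu w_\nu\neq0$. For $h\in\frt$ we have $(h-\alpha(h)x_\alpha)w=\lambda(h)w$, that is,
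$$\nu(h)w_\nu=\alpha(h)x_\alpha w_{\nu-\alpha}\qquad(\nu\in Q).$$
Taking $h\in\ker\alpha$ shows that $w_\nu=0$ unless $\nu\in\bbZ\alpha$. What remains is $jw_{j\alpha}=x_\alpha w_{(j-1)\alpha}$ for $j\in\bbZ$. By injectivity, the equations for $j=0,-1,\ldots$ give $w_{j\alpha}=0$ for $j<0$. Hence $w=\sum_{j\geq0}x_\alpha^jw_0/j!$ with $w_0\neq0$. Since $|j!|\leq1$, the space
$$\{v\in M_\lambda\mid\|x_\alpha^jv\|_m\to0\text{ as }j\to\infty\}$$
is non-zero for every $m$. These spaces are finite-dimensional and decrease with $m$. So they contain a common non-zero vector, contrary to Lemma \ref{lower}.

{\it Step 3: passage to an algebraic group.} Let $g\in\Sigma$ and put
$$Y_j=\bT\cdot g\bT g^{-1}\cdots g^{j-1}\bT g^{1-j}.$$
Then $Y_jg^j=(\bT g)^j\subset\Sigma$ and $Y_{i+j}=Y_i\cdot g^iY_jg^{-i}$. The Zariski closures of the constructible sets $Y_j$ are irreducible and increasing. Hence they equal a fixed set $\bA$ for $j\geq j_0$. The formula for $Y_{i+j}$ gives $g\bA g^{-1}\subset\bA$, with equality by dimension, and then $\bA\bA\subset\bA$. A closed submonoid of an algebraic group is a subgroup. So $\bA$ is a connected subgroup which contains $\bT$ and is normalized by $g$. It is the product of any two dense constructible subsets, whence $Y_j=\bA$ and $\bA g^j\subset\Sigma$ for $j\geq2j_0$.

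By the conjugacy of maximal tori in $\bA$ we can write $g=an$ with $a\in\bA$ and $n\in N_\bG(\bT)$. It follows that $g^{|W|}\in\bA$. Taking for $j$ a multiple of $|W|$, we find $\bA\subset\Sigma$, and then $n=a^{-1}g\in\Sigma$.

The group $\bA$ is generated by $\bT$ and the root groups it contains \cite[13.20]{B}. So $\bA\subset\bS^\circ$ by Step 2. An $n$-intertwiner $M\to M_m$ sends weight vectors to $\frt$-eigenvectors, so its image lies in $M$. Thus $n\in\bS$ and $g\in\bS$. We have shown that $\Sigma=\bS\subset\bS^\circ N_\bG(\bT)$, which proves all assertions.
\end{proof}

\begin{cor}\label{sep}
Let $\Omega\subset G$ be compact and disjoint from $S$. If $m$ is large, then for no $g\in\Omega$ is there a non-zero $g$-intertwiner $M\to M_m$.
\end{cor}

\begin{proof}
The set of $g\in G$ admitting such an intertwiner is stable under left multiplication by $\Gamma_m$, which acts on $M_m$ through $U_m$. Hence it is closed. These sets decrease with $m$, and their intersection is $S$.
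\end{proof}

\section{The functor $\cF^H$}

Let $\tS$ be the group of pairs $\ts=(s,\phi)$ where $s\in S$ and $\phi:M\to M$ is a non-zero $s$-intertwiner. It acts on $M$ and is a central extension of $S$ by $K^\times$.

This extension splits canonically near $1$. Indeed, $s\in S\cap\Gamma_m$ acts on $M_m$ by an $s$-intertwiner. Since $\Hom_\frg(M,M_m)=K$, its restriction to $M$ is a multiple of any $\phi$ as above, and so it preserves $M$. These actions are compatible for varying $m\geq m_0$. We use them to regard $S\cap\Gamma_{m_0}$ as a subgroup of $\tS$.

Let $H\subset G$ be an open subgroup. An object of $\Rep^\infty(\tS_H)$ is a representation $V$ of $\tS_H$ of at most countable dimension such that $K^\times$ acts by scalar multiplication and each vector is fixed by $S\cap\Gamma_m$ for large $m$.

\begin{dfn}
$\cF^H(M,V)$ is the space of functions $f:H\to\Hom_K(M,V)$ with the following properties.
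\begin{itemize}
\item[(F1)] For $v\in M$ the function $f_v:h\mapsto f(h)(v)$ is, locally on $H$, an analytic function with values in a finite-dimensional subspace. Moreover $R_xf_v=f_{xv}$ for $x\in\frg$.
\item[(F2)] $f(hs)=\ts^{-1}\circ f(h)\circ\ts$ for $h\in H$ and $\ts\in\tS_H$.
\item[(F3)] The support of $f$ is compact modulo $S_H$.
\end{itemize}
\end{dfn}

The group $H$ acts by left translation. By (F1) the derived action is
\begin{equation}\label{derived}
(xf)(h)=-f(h)\circ\Ad(h^{-1})(x)\qquad(x\in\frg).
\end{equation}

We now define the topology. Let $C\subset H$ be a compact open subgroup and $g\in H$. The space $V$ is the union of its finite-dimensional subspaces $V_0$ which are stable under the preimage of the compact group $S\cap g^{-1}Cg$. For such a $V_0$ let $\cF(C,g,V_0)$ consist of the $f$ which are supported on $CgS_H$ and map $Cg$ into $\Hom(M,V_0)$. The map $f\mapsto f_{v_0}|_{Cg}$ identifies this space with a closed subrepresentation of $C^{an}(Cg,V_0)$. Indeed, the image is defined by the equations $R_uF=0$ for $u\in J$, and $F(hs)=\ts^{-1}(R_{u}F)(h)$ for $s\in S\cap g^{-1}Cg$ and $uv_0=\ts v_0$. Thus $\cF(C,g,V_0)$ is an admissible $C$-representation. We equip
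\begin{equation}\label{sum}
\cF^H(M,V)=\bigoplus_{g\in C\backslash H/S_H}\ \varinjlim_{V_0}\cF(C,g,V_0)
\end{equation}
with the locally convex inductive limit topology.

This does not depend on the choices. Changing $g$ in its double coset changes $f_{v_0}|_{Cg}$ by a right translation, a differential operator and a linear isomorphism of the values. For an open subgroup $C_1\subset C$, the space $\cF(C,g,V_0)$ is the topological direct sum of finitely many $\cF(C_1,g_i,V_0)$. It follows that $H$ acts continuously, and we obtain a locally analytic representation.

\begin{proof}[Proof of Theorem A(i)]
Ind-admissibility is clear from (\ref{sum}). By Maschke's argument, a short exact sequence in $\Rep^\infty(\tS_H)$ splits over the preimage of each group $S\cap g^{-1}Cg$. By (\ref{sum}), its image under $\cF^H(M,-)$ is exact and splits topologically over $C$.
\end{proof}

For small $C$ the space $V_0$ is only a multiplicity space. If $g^{-1}Cg\subset\Gamma_{m_0}$, let $I(C,g)$ be the admissible $C$-representation of all $f:Cg\to M^*$ which satisfy (F1) and
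$$f(hs)=f(h)\circ s\qquad(s\in S\cap g^{-1}Cg).$$
Put $I(C)=I(C,1)$. Left translation by $g$ identifies $I(g^{-1}Cg)$ with $I(C,g)$, compatibly with conjugation. If $S\cap g^{-1}Cg$ fixes $V_0$ pointwise, then $\cF(C,g,V_0)=I(C,g)\otimes V_0$.

\begin{lemma}\label{pieces}
For $f\in\cF^H(M,V)$ there are a compact set $\Omega\subset H$ and a finite-dimensional $V_0\subset V$ with the following property. For every sufficiently small $C$ there are $g_1=1,g_2,\ldots,g_l\in\Omega$, lying in distinct double cosets $Cg_iS$, such that
$$f\in\bigoplus_{i=1}^lI(C,g_i)\otimes V_0.$$
\end{lemma}

\begin{proof}
Choose a compact open $\Omega\ni1$ such that $f$ is supported on $\Omega S_H$. Let $V_0$ be the span of $f_{v_0}(\Omega)$. By (F1) it is finite-dimensional and contains $f_v(\Omega)$ for all $v$. Choose $m\geq m_0$ such that $\Gamma_m\subset H$ and $S\cap\Gamma_m$ fixes $V_0$. Any $C$ with $C\Omega=\Omega$ and $g^{-1}Cg\subset\Gamma_m$ for all $g\in\Omega$ will do. Note here that $CgS\cap H=CgS_H$.
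\end{proof}

\section{Irreducibility}

Let $C\subset\Gamma_{m_0}$ be an open subgroup and put $C_S=C\cap S$. Let $m\geq m_0$ be such that $\Gamma_m\subset C$. An element $s\in C_S$ is bounded for $\|\cdot\|_m$, because $s(uv_0)=\Ad(s)(u)sv_0$. Hence the action of the group $\Gamma_mC_S$ on $M_{m_0}$ restricts to a locally analytic action on $M_m$. Put
$$I_m=\{f\in I(C)\mid f(h)\in M_m'\text{ and }f(h\gamma)=f(h)\circ\gamma\text{ for }h\in C,\ \gamma\in\Gamma_m\}.$$
These subspaces are stable under $C$ and $\frg$. They increase with $m$, and their union is $I(C)$ by Lemma \ref{taylor}. Let $\cR_m\ni1$ be a set of representatives for $C/\Gamma_mC_S$. Evaluation gives a bijection
\begin{equation}\label{eval}
I_m\stackrel{\sim}{\longrightarrow}\bigoplus_{h\in\cR_m}M_m',\qquad f\mapsto(f(h))_h.
\end{equation}
Its inverse sends $(\ell_h)_h$ to the function $h\gamma\mapsto\ell_h\circ\gamma$, $\gamma\in\Gamma_mC_S$. In particular $I(C)\neq0$, and $\cF^H(M,V)\neq0$ whenever $V\neq0$.

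\begin{lemma}\label{components}
For $\delta\in I(C)'$ there are unique vectors $\delta_h\in M_m$, $h\in\cR_m$, with
$$\delta(f)=\sum_{h\in\cR_m}f(h)(\delta_h)\qquad(f\in I_m).$$
The map $\delta\mapsto\delta_h$ is an $h^{-1}$-intertwiner for the contragredient action on $I(C)'$.
\end{lemma}

\begin{proof}
Extend $\delta$ along $f\mapsto f_{v_0}$ to a distribution on $C$. For $f\in I_m$ and $\gamma\in\Gamma_mC_S$ we have $f_{v_0}(h\gamma)=f(h)(\gamma v_0)$. So we obtain $\delta_h$ by applying the distribution to the $M_m$-valued function $h\gamma\mapsto\gamma v_0$, extended by zero. Uniqueness follows from (\ref{eval}), and the last assertion follows from (\ref{derived}).
\end{proof}

\begin{prop}\label{irred}
The $C$-representation $I(C)$ is topologically irreducible.
\end{prop}

\begin{proof}
Let $Y\neq0$ be a closed subrepresentation, with annihilator $Y^\perp\subset I(C)'$. For $h\in C$ let ${}^hM_m$ be the simple $U_m$-module $M_m$ on which $u$ acts as $\Ad(h^{-1})(u)$. Let
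$$A_m\subset\bigoplus_{h\in\cR_m}{}^hM_m$$
be the annihilator of $Y\cap I_m$ under (\ref{eval}). It is closed and $\frg$-stable, hence a $U_m$-submodule. It contains $(\delta_h)_h$ for every $\delta\in Y^\perp$.

Choose $f\in Y$ with $f(1)\neq0$, and any $k$ with $f\in I_k$. Put $\Omega=\Gamma_kC_S$, and let $f_\Omega\in I_k$ be the product of $f$ with the characteristic function of $\Omega$.

{\it Step 1: $f_\Omega\in Y$.} The set $C\setminus\Omega$ is compact and disjoint from $S$. Choose $m\geq k$ such that Corollary \ref{sep} applies to it. An isomorphism ${}^hM_m\to{}^{h_1}M_m$ is an $h_1^{-1}h$-intertwiner. So there is none if $h\in\Omega$ and $h_1\notin\Omega$. A submodule of a semisimple module is the sum of its isotypic components. Hence $A_m$ is stable under the projection onto the summands with $h\in\Omega$. For $\delta\in Y^\perp$ this gives
$$\delta(f_\Omega)=\sum_{h\in\cR_m\cap\Omega}f(h)(\delta_h)=0.$$
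Thus $f_\Omega\in Y$ by Hahn--Banach.

{\it Step 2: $I_k\subset Y$.} On level $k$ the only non-zero component of $f_\Omega$ is $f(1)$. By Step 1, the projection of $A_k$ to the summand with $h=1$ is a submodule of $M_k$ killed by $f(1)$. It is therefore zero. So $Y^\perp$ kills all elements of $I_k$ supported on $\Omega$, and these lie in $Y$. Their $C$-translates span $I_k$.

Since $k$ can be arbitrarily large, $Y=I(C)$.
\end{proof}

\begin{prop}\label{hom}
We have $\End_C(I(C))=K$. If $g^{-1}Cg\subset\Gamma_{m_0}$ and $g\notin CS$, then $\Hom_C(I(C),I(C,g))=0$.
\end{prop}

\begin{proof}
Let $\theta:I(C)\to I(C,g)$ be continuous and $C$-equivariant, where $g=1$ is allowed. It is determined by the map
$$\psi:M\to I(C)',\qquad\psi(v)(f)=(\theta f)(g)(v),$$
which is a $g$-intertwiner by (\ref{derived}). On each level $m$, the component $\psi_h:v\mapsto\psi(v)_h$ is an $h^{-1}g$-intertwiner $M\to M_m$.

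If $g\notin CS$, then Corollary \ref{sep} applies to $Cg$. So all $\psi_h$ vanish for large $m$, and $\theta=0$.

Let $g=1$, and let $f\in I_k$ satisfy $f(1)=0$. Then $f$ vanishes on $\Gamma_kC_S$. For large $m$ we have $\psi_h=0$ whenever $h\notin\Gamma_kC_S$. Hence $(\theta f)(1)=0$. By (\ref{eval}) this means that on every level $\psi_h=0$ for $h\neq1$. Further, $\psi_1$ is a scalar $c$ by Proposition \ref{simple}. Thus $(\theta f)(1)=cf(1)$ on $I_m$, and $c$ is independent of $m$. By equivariance $\theta=c$.
\end{proof}

\begin{proof}[Proof of Theorem A(ii) and (iii)]
For a closed subrepresentation $Y\subset\cF^H(M,V)$, let $V_Y$ be the span of all vectors $f(1)(v)$ with $f\in Y$ and $v\in M$. As $Y$ is $H$-stable, $V_Y$ contains all $f(h)(v)$. By (F2) it is a subrepresentation, and $Y\subset\cF^H(M,V_Y)$.

Let $y=f(1)(v)$ with $f\in Y$. For every small $C$, Lemma \ref{pieces} places $f$ in a sum $E=\bigoplus_iI(C,g_i)\otimes V_0$ with $g_1=1$. We apply Propositions \ref{irred} and \ref{hom} to the groups $g_i^{-1}Cg_i$. They show that the $I(C,g_i)$ are pairwise non-isomorphic simple objects in the category of admissible $C$-representations, with endomorphism ring $K$. Hence
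$$Y\cap E=\bigoplus_iI(C,g_i)\otimes V_{0,i}$$
for certain subspaces $V_{0,i}\subset V_0$. As $f\in Y\cap E$, we have $y\in V_{0,1}$. By linearity, every $y\in V_Y$ satisfies
\begin{equation}\label{contain}
I(C)\otimes y\subset Y\quad\text{for all sufficiently small }C.
\end{equation}

Now apply Lemma \ref{pieces} to an arbitrary element of $\cF^H(M,V_Y)$. It lies in a sum of spaces
$$I(C,g)\otimes y=g\cdot\big(I(g^{-1}Cg)\otimes y\big).$$
Here $g$ ranges in a fixed compact set, $y$ ranges in a fixed finite subset of $V_Y$, and $C$ is as small as we like. By (\ref{contain}) it lies in $Y$. So $Y=\cF^H(M,V_Y)$. Conversely, if $Y=\cF^H(M,V_1)$, then $V_Y=V_1$ because $I(C)\neq0$. This proves (ii).

The functor is exact and kills no non-zero object. So it is faithful and reflects isomorphisms. Let $\theta:\cF^H(M,V)\to\cF^H(M,V_1)$ be a morphism. By (ii), its graph is $\cF^H(M,V_2)$ for some $V_2\subset V\oplus V_1$. The projection $V_2\to V$ becomes an isomorphism under the functor, so it is one. Hence $V_2$ is the graph of a morphism which induces $\theta$.
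\end{proof}

\begin{rmk}
Let $\bG$ be split over $L$, let $M$ be simple in the category $\mathcal O_{\rm alg}$ of \cite{OS}, and let $P$ be the parabolic subgroup which is maximal for $M$. Then $S=P$ by Theorem \ref{stab}, and the algebraic action of $P$ on $M$ splits $\tS$. Restriction to a finite-dimensional $P$-stable generating subspace of $M$ identifies $\cF^G(M,V)$ with the representation $\cF^G_P(M,V)$ of \cite{OS}. So the latter is topologically irreducible for every irreducible smooth representation $V$ of the Levi quotient, for all $p$.
\end{rmk}

\section{Cuspidal modules and Hecke operators}

In this section $G=\GL_{n+1}(L)$, $T$ is the diagonal torus, and $(M,\chi)$ and $\eta$ are as in the introduction. By Theorem \ref{stab} we have $T\subset S\subset N_G(T)$. Put $W_M=S/T$. Then
\begin{equation}\label{WM}
W_M=\{w\in W\mid w\lambda-\lambda\in Q\}.
\end{equation}
The inclusion $\subset$ is seen by comparing weights. The other inclusion follows from two results of Mathieu \cite[Prop.~4.8 and \S6]{Ma}, applied over $\overline K\cong\mathbb C$. A simple cuspidal $\mathfrak{sl}_{n+1}$-module with weights $\lambda+Q$ is the sum of the weight spaces indexed by $\lambda+Q$ in a semisimple irreducible coherent family. Such a family is isomorphic to each of its twists by $W$. We note that this second inclusion is not needed for the sufficiency of regularity in Theorem B, nor for Theorem C.

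The action of $T_0$ on $M$, together with the action of $Z$ by $\eta^{-1}$, defines a lifting $\sigma:ZT_0\to\tS$. Near $1$ it agrees with the canonical lifting, since both are given by the exponential series. Let $\ts\in\tS$ lie over $w\in W_M$, and put $\nu=w\lambda-\lambda\in Q$. Evaluating on $v_0$, we find
\begin{equation}\label{eps}
\ts^{-1}\sigma(t)\ts=\epsilon_w(t)\,\sigma(s^{-1}ts)\quad(t\in T_0),\qquad\text{where }\epsilon_w=\chi\,\nu\,w(\chi)^{-1}.
\end{equation}
The character $\epsilon_w$ is smooth. We have $\epsilon_w=\epsilon_{w_1}$ if and only if $wW_\chi=w_1W_\chi$, and $W_\chi\subset W_M$ by (\ref{WM}).

Let $A=T_0$ or $A=ZT_0$, and let $H\supset A$ be open. We form the compactly induced representation
$$V_A^H=\bigoplus_{s\in S_H/A}K\,\ts e,$$
where $e$ is fixed by $\sigma(A)$ and $K^\times$ acts by scalar multiplication. By (\ref{eps}), $\sigma(T_0)$ acts on $\ts e$ through $\epsilon_w$. So $V_A^H$ belongs to $\Rep^\infty(\tS_H)$.

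\begin{prop}\label{compare}
There are isomorphisms
$$X(M,\chi)'\cong\cF^{G_0}(M,V_{T_0}^{G_0}),\qquad\overline{\cF}(M,\chi)\cong\cF^G(M,V_{ZT_0}^G),$$
$$\cInd_{G_0}^GX(M,\chi)'\cong\cF^G(M,V_{T_0}^G).$$
\end{prop}

\begin{proof}
Let $E_A^H$ be the space of functions $f^0:H\to M^*$ which satisfy (F1), satisfy $f^0(ha)=f^0(h)\circ\sigma(a)$ for $a\in A$, and have compact support modulo $A$. The module $X(M,\chi)$ is the quotient of $D(G_0)$ by the left ideal generated by the annihilator of $v_0$ in $D(\frg,T_0)$. So its dual consists of the $F\in C^{an}(G_0,K)$ which are killed by this annihilator acting by right translation. These are exactly the functions $f^0_{v_0}$ with $f^0\in E_{T_0}^{G_0}$. It follows that the three left-hand sides are $E_{T_0}^{G_0}$, $E_{ZT_0}^G$ and $E_{T_0}^G$.

Taking the coefficient of $e$ defines a map $\cF^H(M,V_A^H)\to E_A^H$, $f\mapsto f^0$. Its inverse is given by
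$$f(h)(v)=\sum_{s\in S_H/A}f^0(hs)(\ts^{-1}v)\,\ts e.$$
On compact subsets of $H$ this sum is finite, because $A$ is open in the closed subgroup $S_H$. The map is continuous on each $\cF(C,g,V_0)$. So it is a topological isomorphism by the open mapping theorem.
\end{proof}

\begin{proof}[Proof of Theorem B]
The representation $V=V_{T_0}^{G_0}$ is semisimple of dimension $|W_M|$. By Frobenius reciprocity and (\ref{eps}),
$$\dim\End(V)=\dim V^{\sigma(T_0)}=|W_\chi|.$$
Theorem A and Proposition \ref{compare} transfer these properties to $X(M,\chi)'$, and they do so over every finite extension of $K$. A semisimple finite-dimensional representation is absolutely irreducible if and only if its endomorphism algebra is $K$.

It remains to identify $W_\chi$. Write $i\sim j$ if $\chi_i\chi_j^{-1}$ has the form $z\mapsto z^k$. The character $w(\chi)\chi^{-1}$ is trivial on scalar matrices, so it lies in $Q$ as soon as it is algebraic. Hence $W_\chi$ consists of the permutations which preserve each class of $\sim$. It is trivial if and only if $\chi$ is regular.
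\end{proof}

\begin{exam}\label{degone}
Let $\mu\in(K\setminus\bbZ)^{n+1}$. The cuspidal module $M^\mu$ of \cite{O1} has as a basis the monomials $t^{\mu+\nu}$, $\nu\in Q$, and the matrix unit $E_{ij}$ acts as $t_i\partial/\partial t_j$. Let $\chi$ have derivative $\mu$. We can write $\chi$ as the product of a $W_\chi$-invariant character and an algebraic one. Permuting the variables then extends $\sigma$ from $T_0$ to $T_0\rtimes W_\chi$. So $K[W_\chi]$ embeds into $\End(V_{T_0}^{G_0})$, and equality holds by dimension. Therefore
$$X(M^\mu,\chi)'\cong\bigoplus_\tau\Pi_\tau^{\oplus\dim\tau}.$$
Here $\tau$ runs through the irreducible representations of the product of symmetric groups $W_\chi$, and the $\Pi_\tau$ are topologically irreducible and pairwise non-isomorphic.
\end{exam}

\begin{proof}[Proof of Theorem C]
The preimage $\widetilde T$ of $T$ in $\tS$ is commutative, since it acts by a scalar on each weight space. Put $V=V_{ZT_0}^G$, and let $V_1$ be the span of $\widetilde Te$. We lift a basis of $T/ZT_0\cong\bbZ^n$ to $\widetilde T$. This makes $V_1$ a free module of rank one over $B=K[Y_1^{\pm1},\ldots,Y_n^{\pm1}]$, and the $\widetilde T$-stable subspaces of $V_1$ are its $B$-submodules.

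We have $V=\bigoplus_{w\in W_M}\tilde wV_1$. Since $W_\chi=1$, this is the decomposition into eigenspaces for the distinct characters $\epsilon_w$ of $\sigma(T_0)$. So every subrepresentation of $V$ is induced from a submodule of $V_1$, and $\End(V)=\End_{\widetilde T}(V_1)=B$. Thus $\fra\mapsto\fra V$ is a bijection from the ideals of $B$ onto the subrepresentations of $V$. As $\fra$ is finitely generated, exactness gives $\cF^G(M,\fra V)=\fra\,\cF^G(M,V)$. Now apply Theorem A and Proposition \ref{compare}.
\end{proof}

\section{Cuspidality and admissibility}

We return to a general $G$ and adopt the hypotheses of Theorem D. Then $\bS\subset N_\bG(\bT)$, so $S$ contains no unipotent element other than $1$. Let $P$ be the parabolic subgroup with unipotent radical $N$. The assertions do not change if $P$ is replaced by a conjugate.

We use the following theorem of Beilinson and Bernstein \cite{BB}. If $M$ is a simple module over a complex reductive Lie algebra, then $M\neq\fru M$ for the nilradicals $\fru$ of all Borel subalgebras in a dense Zariski open subset of the flag variety.

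\begin{lemma}\label{functional}
After replacing $P$ by a $G$-conjugate, $\frt$ is not contained in $\Lie(P)\otimes K$, and for large $m$ there is a non-zero $\ell\in M_m'$ with $\ell(\frn M)=0$.
\end{lemma}

\begin{proof}
Let $\fru\supset\frn$ be the nilradical of a Borel subalgebra of $\frg$. The group $G$ is Zariski dense in $\bG$ \cite[18.3]{B}. So after conjugation we may assume that $M\neq\fru M$, and that $\frg=\fru\oplus\frb$ for each of the finitely many Borel subalgebras $\frb\supset\frt$. Then $\frn\otimes K$ contains no weight vector of $\frt$, so $\frt$ does not normalize it. This is the first assertion. We show that every $\ell\in M^*$ with $\ell(\fru M)=0$ is continuous for large $m$.

Let $\xi\in(\frg\otimes\overline K)^*$ be a zero of the ideal $\gr J\subset\Sym(\frg)$, taken for the usual filtration. The weight zero part of $\Sym(\frg)/\gr J$ has finite dimension $\dim M_\lambda$. So every monomial of weight zero and positive degree vanishes at $\xi$. Hence $\xi(\frt)=0$, and no non-empty sum of roots $\beta$ with $\xi(x_\beta)\neq0$ is zero. These roots therefore lie in an open half-space, and $\xi$ kills some $\frb\supset\frt$. If $\xi$ also kills $\fru$, then $\xi=0$. It follows that $\Sym(\frg)/(\gr J+\fru\Sym(\frg))$ vanishes in some degree $l\geq1$.

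Let $\Lambda_k\subset U(\frg)$ be the $O_K$-span of the products of at most $k$ elements of $\frg_0$, and put $\fru_0=\fru\cap\frg_0$. By the above there is $c\geq0$ with
$$p^c\Lambda_l\subset J+\fru_0\Lambda_{l-1}+\Lambda_{l-1}.$$
Multiply by $\Lambda_{k-l}$ on the left and commute $\fru_0$ to the front. This gives $p^c\Lambda_k\subset J+\fru U(\frg)+\Lambda_{k-1}$ for $k\geq l$. Hence $\sup|\ell(\Lambda_kv_0)|=O(p^{ck})$, and $\ell$ is continuous for $\|\cdot\|_m$ if $m\geq c$.
\end{proof}

Fix $P$ and $\ell$ as in the lemma and a non-zero $y\in V$. Fix $m\geq m_0$ such that $\ell\in M_m'$ and $S\cap\Gamma_m$ fixes $y$.

\begin{proof}[Proof of Theorem D(i)]
Let $\tau$ be a cocharacter of $\bG$ over $L$ such that $\Lie(P)$ is the sum of the weight spaces of $\tau$ of weight $\geq0$. Then $\frn$ is the sum of those of weight $>0$. Put $a=\tau(p)$. Let $\cL$ be the sum of the intersections of $p^m\frg_0$ with the weight spaces of $\tau$ in $\Lie(G)$. This is a Lie lattice. Put
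$$C=\exp(p^2\cL),\qquad\cL_k=\Ad(a^{-k})\cL,\qquad C_k=a^{-k}Ca^k\qquad(k\geq0).$$

Choose $h\in\frt$ outside $\Lie(P)\otimes K$. The sequence $\Ad(a^k)h$ is unbounded, whereas $\Ad(CgS)h$ is compact for every $g$. So the $a^k$ lie in infinitely many double cosets $CgS$.

Let $U(\cL_k)$ be the $O_K$-algebra generated by $\cL_k$. The part of $\cL_k$ of weight $\leq0$ lies in $\cL$. So $U(\cL_k)\subset\frn U(\frg)+U(\cL)$ by Poincar\'e--Birkhoff--Witt, and $\ell$ is bounded on the lattice $U(\cL_k)v_0$. Hence $\ell$ extends to the Hausdorff completion $B_k$ of $M$ for this lattice. The group $C_k$ acts on $B_k$ by the exponential series. The formula
$$f_k(a^k\gamma)(v)=\ell(\gamma v)\,y\qquad(\gamma\in C_k)$$
defines a non-zero function on $Ca^k$ which satisfies (F1).

We check (F2) for $s=\exp x\in S\cap C_k$. As $s$ normalizes $\frt$, so does $x$, and thus $x\in\frt$. Since $x$ is conjugate to an element of $p^{m+2}\frg_0$, its eigenvalues in a faithful representation of $\cG$ lie in $p^{m+2}O_K$. The weights of this representation generate the character group of $\bT$. Hence $x\in p^{m+2}\frg_0$ and $s\in S\cap\Gamma_m$. So $s$ fixes $y$. It acts on $M_{\lambda+\nu}$ by $\exp((\lambda+\nu)(x))$, both as an element of $\tS$ and inside $B_k$. Therefore $f_k$ defines an element of $\cF(C,a^k,Ky)$.

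Under the embedding of this space into $C^{an}(C,K)$, it becomes
$$\exp x\mapsto\sum_{j\geq0}\frac{\ell\big((\Ad(a^{-k})x)^jv_0\big)}{j!}\qquad(x\in p^2\cL).$$
This function is rigid analytic because $|p^{2j}/j!|\to0$. Now apply Lemma \ref{nonadm} to the decomposition (\ref{sum}).
\end{proof}

\begin{proof}[Proof of Theorem D(ii)]
We show that every non-zero nilpotent $x\in\Lie(G)$ acts injectively on $\Pi'$. Suppose not. By Lemma \ref{pieces}, after conjugating and scaling $x$, we may assume that $x\in\frg_0$ kills some non-zero $\delta\in I(C)'$ with $C\subset\Gamma_{m_0}$. For every large $k$, Lemma \ref{components} yields $h\in C$ and $0\neq w\in M_k$ such that $z=\Ad(h^{-1})x$ kills $w$.

The annihilator of $w$ in $U_k$ is closed and stable under $\ad z$. This operator has norm at most $1$, since $z\in\frg_0$. Hence the annihilator is stable under $\exp(\pm p^2\ad z)=\Ad(\gamma^{\pm1})$, where $\gamma=h^{-1}\exp(p^2x)h$. As $M_k=U_kw$, the rule $uw\mapsto\Ad(\gamma)(u)w$ defines a bijective $\gamma$-intertwiner of $M_k$. But the $C$-conjugates of $\exp(p^2x)$ form a compact set of non-trivial unipotent elements, which is disjoint from $S$. This contradicts Corollary \ref{sep}.
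\end{proof}

\begin{proof}[Proof of Theorem D(iii)]
Since $\frn$ is nilpotent, $H_d(\frn,\Pi)\cong\Pi^\frn$ as $N$-representations. We construct a non-zero $N$-invariant linear map on $\Pi^\frn$.

Let $h\in\frt$ be regular. Orbits of unipotent groups on affine varieties are closed \cite[4.10]{B}, and the centralizer of $h$ is $\bT$. So $u\mapsto\Ad(u)h$ is a closed embedding of $N$ into $\frg$. As $\Ad(S)h$ is finite, $N\cap\Omega S$ is compact for every compact $\Omega\subset G$.

Choose $v\in M$ with $\ell(v)\neq0$. For $f\in\Pi^\frn$ the function $f_v|_N$ is locally constant, and it has compact support by the above. Using a $\bbQ$-valued Haar measure, we obtain an $N$-invariant map
$$\Theta:\Pi^\frn\to V,\qquad\Theta(f)=\int_Nf_v(u)\,du.$$

Let $f\in\cF(\Gamma_m,1,Ky)$ be given on $\Gamma_m$ by $f(\gamma)=(\ell\circ\gamma)\otimes y$. Since $\ell(\frn M_m)=0$, it is killed by $\frn$, and $f(u)=\ell\otimes y$ for $u\in N\cap\Gamma_m$. The compact sets $N\cap\Gamma_kS$ decrease to $N\cap S=\{1\}$. So one of them is contained in $\Gamma_m$. The product of $f$ with the characteristic function of this $\Gamma_kS$ lies in $\Pi^\frn$. Its image under $\Theta$ is ${\rm vol}(N\cap\Gamma_kS)\,\ell(v)\,y\neq0$.
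\end{proof}

\begin{exam}\label{counter}
For $\GL_2$ and the module $M^\mu$ of Example \ref{degone}, the form $\ell$ is explicit and \cite{BB} is not needed. The nilpotent matrix
$$x=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}$$
acts as $(t_0-t_1)(\partial/\partial t_0+\partial/\partial t_1)$. The form $\ell$ with value $1$ on every monomial kills $xM^\mu$. So $x$ is not surjective on $M^\mu$, although it is conjugate to a root vector. As above, $\ell$ gives a non-zero vector in $X(M^\mu,\chi)'$ which is killed by $x$. Hence $x$ is not surjective on $X(M^\mu,\chi)$ either. This contradicts \cite[Lemma 6.2]{O1}, on which \cite[Theorem A(iv)]{O1} rests.
\end{exam}

\end{document}
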